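\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{mathptmx}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\ma}{\F_q^{k\times m}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\col}{\operatorname{colsp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title{\textbf{A Counting Proof of the External Distance Bound\\ for Rank-Metric Codes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Byrne and Ravagnani showed that the covering radius of a rank-metric code, linear or not, is at most its external distance. We prove this theorem by a short double count, based on the fact that a non-zero linear form over a finite field takes all values equally often. No Fourier transform, eigenvalues, orthogonal polynomials or MacWilliams identities are needed. We also recover their dual distance bound and their formula for the weights of a translate, in both cases without assuming linearity.
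\end{abstract}

\section*{Introduction}

A rank-metric code is a set of matrices over a finite field, in which the distance between two matrices is the rank of their difference. The theory of these codes goes back to Delsarte \cite{D78}. The \emph{covering radius} of a code is the largest distance from a matrix to the code. It is rarely known exactly, so one looks for estimates in terms of more accessible parameters.

For the Hamming metric, Delsarte \cite{D73} bounded the covering radius by the \emph{external distance}, which for a linear code is the number of non-zero weights of the dual code. Byrne and Ravagnani \cite[Theorem 24]{BR} established this bound for arbitrary matrix codes. See \cite{GKR} for a survey of the linear case and \cite{MNV} for a recent comparison with other estimates. The proof in \cite{BR} expands an annihilator polynomial in the basis of $q$-Krawtchouk polynomials and verifies the resulting identity by Fourier inversion. The bound also follows from the spectral theory of codes in distance-regular graphs \cite{Dthesis,BCN,God}, which has lately been extended to multivariate schemes \cite{SWS}. The shortest earlier proof that we know is of this spectral kind, and we compare it with ours in Remark \ref{compare}.

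In this paper we prove the bound by counting. The external distance turns out to be the number of ranks of non-zero matrices $Y$ whose associated linear form is not equidistributed on the code. A matrix far from the code forces certain power sums of the kernel sizes of these $Y$ to vanish, and a polynomial with prescribed roots shows that too many of them cannot vanish. The use of such a polynomial is Delsarte's idea \cite{D73}. Power moments of weight distributions are due to Pless \cite{Pless}, and were studied for the rank metric by Gadouleau and Yan \cite{GY}. Counting proofs in the duality theory of codes were given by Simonis and de Vroedt \cite{SV} for Delsarte's inequalities, and by Ravagnani \cite{Rav} for the rank-metric MacWilliams identities. Our contribution is a direct route to the covering bound that needs no transform theory, even for non-linear codes.

Section \ref{sec1} contains the definitions. Section \ref{sec2} contains the complete proof of the external distance bound, which we regard as the main theorem of \cite{BR}, and deduces the dual distance bound. Section \ref{sec3} is not needed for these bounds. There we use the same lemmas to obtain the weight distribution of translates \cite[Theorem 17]{BR}. The initial set bound of \cite{BR} is independent of these results and already has a short elementary proof, so we do not discuss it.

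\section{Preliminaries}\label{sec1}

We fix a prime power $q$ and integers $1\le k\le m$. The letters $X,Y,Z$ always denote matrices in $\ma$. We write $\col(Y)\subseteq\F_q^k$ for the column space of $Y$, and set
$$\langle Z,Y\rangle:=\operatorname{Tr}(ZY^t)=\sum_{a,b}Z_{ab}Y_{ab},\qquad K(Y):=\{v\in\F_q^k: v^tY=0\}.$$
Thus $K(Y)=\col(Y)^\perp$ for the standard inner product of $\F_q^k$, and $|K(Y)|=q^{k-\rk(Y)}$.

\begin{definition}
A \textbf{code} is a non-empty set $\mC\subseteq\ma$. Its \textbf{covering radius} is
$$\rho(\mC):=\max_X\,\min_{M\in\mC}\,\rk(M-X).$$
Its \textbf{weight} and \textbf{distance distributions} are given by
$$W_j(\mC):=|\{M\in\mC:\rk(M)=j\}|,\qquad B_j(\mC):=\frac{|\{(M,N)\in\mC^2:\rk(M-N)=j\}|}{|\mC|}.$$
If $\mC$ is an $\F_q$-subspace, it is called \textbf{linear}, and its \textbf{dual} is $\mC^\perp:=\{Y:\langle M,Y\rangle=0\text{ for all }M\in\mC\}$.
\end{definition}

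Define $\eps:\F_q\to\mathbb{Q}$ by $\eps(0):=1$ and $\eps(a):=-1/(q-1)$ for $a\ne0$, so that $\sum_{a\in\F_q}\eps(a)=0$. For $0\le i,j\le k$ and a matrix $Z$ of rank $j$, put
\begin{equation}\label{defP}
P_i(j):=\sum_{\rk(Y)=i}\eps(\langle Z,Y\rangle).
\end{equation}
The choice of $Z$ is irrelevant, because $\langle GZH,Y\rangle=\langle Z,G^tYH^t\rangle$ for invertible matrices $G$ and $H$.

\begin{definition}
For a code $\mC$ let
$$B_i^*(\mC):=\frac1{|\mC|}\sum_{j=0}^kB_j(\mC)P_i(j),\qquad S(\mC):=\{i\in\{1,\dots,k\}:B_i^*(\mC)>0\}.$$
The \textbf{external distance} of $\mC$ is $\sigma^*(\mC):=|S(\mC)|$.
\end{definition}

\begin{remark}
This is the external distance of \cite{BR}. There the sum (\ref{defP}) is written with a non-trivial additive character $\chi$ in place of $\eps$. The two sums are equal, since non-zero scalars permute the matrices of rank $i$, and $\eps(a)$ is the average of $\chi(\lambda a)$ over $\lambda\ne0$. For readers who prefer to define $P_i(j)$ by its closed formula, we check that formula in Remark \ref{closed}.
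\end{remark}

\section{External distance bound}\label{sec2}

This section proves the main theorem from two short lemmas. The first is a counting form of the duality between matrices with columns in $U$ and matrices with columns in $U^\perp$ (cf.\ \cite{Rav}).

\begin{lemma}\label{count}
For every subspace $U\subseteq\F_q^k$ and every matrix $Z$,
$$\sum_{Y:\ U\subseteq K(Y)}\eps(\langle Z,Y\rangle)=
\begin{cases}q^{m(k-\dim U)}&\text{if }\col(Z)\subseteq U,\\ 0&\text{otherwise.}\end{cases}$$
\end{lemma}

\begin{proof}
The sum runs over the space of the $q^{m(k-\dim U)}$ matrices $Y$ whose columns lie in $U^\perp$. Since $\langle Z,Y\rangle$ is the sum of the inner products of corresponding columns, the linear form $Y\mapsto\langle Z,Y\rangle$ vanishes on this space exactly when every column of $Z$ lies in $U$. Otherwise it takes all values equally often, and the sum is zero.
\end{proof}

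The second lemma says what the external distance counts. It refines Delsarte's inequality $B_i^*(\mC)\ge0$ from \cite{D78} in the usual way, by writing the left side as a sum of squares.

\begin{definition}
For a code $\mC$ and $a\in\F_q$, let $n_a(Y):=|\{M\in\mC:\langle M,Y\rangle=a\}|$. The matrix $Y$ is \textbf{balanced} on $\mC$ if $n_a(Y)=|\mC|/q$ for all $a$.
\end{definition}

\begin{lemma}\label{balanced}
The set $S(\mC)$ consists of the ranks of the non-zero matrices that are not balanced on $\mC$.
\end{lemma}

\begin{proof}
By the definitions, $|\mC|^2B_i^*(\mC)=\sum_{\rk(Y)=i}\sum_{M,N\in\mC}\eps(\langle M-N,Y\rangle)$. Exactly $\sum_an_a(Y)^2$ pairs $(M,N)$ satisfy $\langle M-N,Y\rangle=0$, so the inner sum equals
$$\frac{q\sum_an_a(Y)^2-|\mC|^2}{q-1}=\frac q{q-1}\sum_{a}\Big(n_a(Y)-\frac{|\mC|}q\Big)^2.$$
This is zero if $Y$ is balanced, and positive otherwise.
\end{proof}

\begin{theorem}[external distance bound]\label{main}
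Every code $\mC\subseteq\ma$ satisfies $\rho(\mC)\le\sigma^*(\mC)$. If $\mC$ is linear, then $\sigma^*(\mC)$ is the number of distinct ranks of the non-zero matrices in $\mC^\perp$.
\end{theorem}

\begin{proof}
Write $S:=S(\mC)$ and $s:=|S|$. Suppose that some matrix $X$ has $\rk(M-X)>s$ for all $M\in\mC$, and put
$$e(Y):=\sum_{M\in\mC}\eps(\langle M-X,Y\rangle).$$
Then $e(0)=|\mC|$, and $e(Y)=0$ whenever $Y$ is balanced. By Lemma \ref{balanced}, $e(Y)=0$ for all $Y\ne0$ with $\rk(Y)\notin S$.

Let $0\le j\le s$. No $M-X$ has its column space inside the span of $j$ vectors $v_1,\dots,v_j\in\F_q^k$. By Lemma \ref{count}, the sum of $e(Y)$ over all $Y$ with $v_1,\dots,v_j\in K(Y)$ is therefore zero. Add these equations over all tuples $(v_1,\dots,v_j)$. Each $Y$ is counted $|K(Y)|^j$ times, so
\begin{equation}\label{moments}
\sum_Ye(Y)\,|K(Y)|^j=0\qquad\text{for }j=0,\dots,s.
\end{equation}
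A linear combination of the equations (\ref{moments}) gives
$$\sum_Ye(Y)\prod_{i\in S}\big(|K(Y)|-q^{k-i}\big)=0.$$
Every term with $Y\ne0$ vanishes: the product is zero if $\rk(Y)\in S$, and $e(Y)$ is zero otherwise. The term with $Y=0$ is $|\mC|\prod_{i\in S}(q^k-q^{k-i})>0$. This contradiction shows that $\rho(\mC)\le s$.

If $\mC$ is linear, then $M\mapsto\langle M,Y\rangle$ is a linear form on $\mC$, so $Y$ is balanced exactly when $Y\notin\mC^\perp$. The second claim now follows from Lemma \ref{balanced}.
\end{proof}

For a code $\mC\subsetneq\ma$ we have $\rho(\mC)\ge1$, so $S(\mC)$ is non-empty. We call $d^\perp:=\min S(\mC)$ the \textbf{dual distance} of $\mC$. For a linear code it is the minimum rank of a non-zero matrix in $\mC^\perp$. Since $S(\mC)\subseteq\{d^\perp,\dots,k\}$, we obtain \cite[Corollary 18]{BR} for arbitrary codes.

\begin{corollary}[dual distance bound]
Every code $\mC\subsetneq\ma$ satisfies $\rho(\mC)\le k-d^\perp+1$.
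\end{corollary}

\begin{remark}\label{compare}
The spectral proof (see \cite[Chapter 11]{God} and \cite[Section 11.1]{BCN}) runs as follows. Let $A$ be the adjacency matrix of the graph that joins matrices at rank distance one, and let $x$ be the characteristic vector of $\mC$. The vectors $x,Ax,\dots,A^{\rho(\mC)}x$ are linearly independent, and they lie in a space of dimension $\sigma^*(\mC)+1$. To justify this for matrix codes, one must identify the graph distance with the rank distance, diagonalize $A$ by characters, show that the eigenvalues depend only on the rank, and recognize $B_i^*(\mC)$ as a multiple of the squared norm of a spectral projection of $x$.

Lemma \ref{balanced} corresponds to the last of these steps. The others are replaced by Lemma \ref{count} and by the observation that $|K(Y)|^j$ counts $j$-tuples. The two arguments are related, because $|K(Y)|$ is an affine function of the eigenvalue of $A$ attached to $Y$. The saving is that we need neither this fact nor the graph, the operator $A$ or its eigenspaces.
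\end{remark}

\section{Weight distribution of translates}\label{sec3}

We now show that the weights of a translate $\mC+X:=\{M+X:M\in\mC\}$ are determined by the first $k-d^\perp+1$ of them. The strategy is that of \cite{BR}, with Lemma \ref{count} in place of the preparatory results used there. Let $\qbin{n}{t}$ be the number of $t$-dimensional subspaces of $\F_q^n$, which is zero unless $0\le t\le n$. For $0\le u\le i\le k$ set
$$c_{i,u}:=(-1)^{i-u}q^{\binom{i-u}2}\qbin{k-u}{i-u}.$$
We need the following standard inversion formula.

\begin{lemma}\label{invert}
For $f:\ma\to\mathbb{Q}$ and $0\le u\le k$, let
$$F_u:=\sum_{\dim U=u}\ \sum_{Y:\ \col(Y)\subseteq U}f(Y)=\sum_Yf(Y)\qbin{k-\rk(Y)}{u-\rk(Y)}.$$
Then $\sum_{\rk(Y)=i}f(Y)=\sum_{u=0}^ic_{i,u}F_u$ for $0\le i\le k$.
\end{lemma}

\begin{proof}
A matrix $Y$ of rank $j>i$ contributes to neither side. If $j\le i$, the identity $\qbin{k-j}{u-j}\qbin{k-u}{i-u}=\qbin{k-j}{i-j}\qbin{i-j}{i-u}$ shows that the coefficient of $f(Y)$ on the right is
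$$\qbin{k-j}{i-j}\sum_{t=0}^{i-j}(-1)^tq^{\binom t2}\qbin{i-j}{t}.$$
By the $q$-binomial theorem $\sum_tq^{\binom t2}\qbin{n}{t}z^t=\prod_{r=0}^{n-1}(1+q^rz)$ (see \cite{Sta}), taken at $z=-1$, this is $1$ for $j=i$ and $0$ for $j<i$.
\end{proof}

\begin{theorem}\label{translates}
Let $\mC\subsetneq\ma$ be a code with dual distance $d^\perp$, and let $X\in\ma$. For $k-d^\perp<i\le k$,
$$W_i(\mC+X)=\sum_{u=0}^{k-d^\perp}c_{i,u}\sum_{j=0}^uW_j(\mC+X)\qbin{k-j}{u-j}+\sum_{u=k-d^\perp+1}^ic_{i,u}\qbin{k}{u}\frac{|\mC|}{q^{m(k-u)}}.$$
\end{theorem}

\begin{proof}
Apply Lemma \ref{invert} to the indicator function of $\mC+X$, for which $F_u=\sum_{j=0}^uW_j(\mC+X)\qbin{k-j}{u-j}$. It remains to evaluate $F_u$ for $u>k-d^\perp$. If $\dim U=u$, then every non-zero $Y$ with $U\subseteq K(Y)$ has rank at most $k-u<d^\perp$, and is balanced on $\mC$ by Lemma \ref{balanced}. When we sum Lemma \ref{count} over $Z\in\mC+X$, only $Y=0$ contributes, so
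$$|\mC|=q^{m(k-u)}\,|\{Z\in\mC+X:\col(Z)\subseteq U\}|.$$
Hence $F_u=\qbin{k}{u}|\mC|/q^{m(k-u)}$.
\end{proof}

For linear codes this is \cite[Theorem 17]{BR}, up to a misprint. The formula displayed in the arXiv version omits the factor $c_{i,u}$ from the last sum, although the proof given there produces it. The factor is necessary.

\begin{example}
Let $q=k=m=2$, and let $\mC$ be spanned by $\left[\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right]$ and $\left[\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right]$. Both $\mC$ and $\mC^\perp$ consist of the zero matrix and three invertible matrices, so $d^\perp=2$. For $X=0$ and $i=2$, Theorem \ref{translates} gives $W_2(\mC)=2-3+4=3$. Without the factor one would get $2+3+4=9$.
\end{example}

\begin{remark}\label{closed}
Let $Z$ have rank $j$, and take $f(Y):=\eps(\langle Z,Y\rangle)$ in Lemma \ref{invert}. Let $\dim U=u$. By Lemma \ref{count} applied to $U^\perp$, the sum of $f(Y)$ over all $Y$ with $\col(Y)\subseteq U$ is $q^{mu}$ if $U\subseteq K(Z)$, and zero otherwise. Therefore $F_u=q^{mu}\qbin{k-j}{u}$, and
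$$P_i(j)=\sum_{u=0}^i(-1)^{i-u}q^{mu+\binom{i-u}2}\qbin{k-u}{k-i}\qbin{k-j}{u}.$$
This is Delsarte's closed formula \cite{D78}, in the form quoted in \cite[Lemma 20]{BR}.
\end{remark}

\end{document}
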